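\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\twr}{\mathrm{twr}}
\newcommand{\rk}{\mathrm{rk}}

\title{Beyond the first transition in Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_k(s,t;n)$ be the least $N$ such that every $N$-vertex $k$-uniform hypergraph has either $t$ edges on some $s$ vertices or an independent set of size $n$. Erd\H os and Hajnal conjectured (1972) that, as $t$ grows, this function climbs through the tower heights one at a time. For general $s$, only the first of these transitions has been located.

We locate all the others approximately. For $s\ge k^2$ and $t=\rho\binom sk$, the tower height is between $k-(1+o(1))\log_2(1/\rho)$ and $k-\ln(1/\rho)+1$ as $\rho\to0$, uniformly in $k$. For all $s$, we determine up to a factor of $41$ the value of $t$ at which exponential growth ends. We also show that the last open case for $s=k+1$, namely $r_4(5,4;n)$, cannot be settled by stepping up. The largest colorings of that kind have $2^{n^{\Theta(\log\log n)}}$ vertices, which is neither exponential nor doubly exponential in a power of $n$.
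\end{abstract}

{\bf MSC classification codes}: 05D10 (primary), 05C35, 05C55, 05C65 (secondary)

\section{Introduction}

We call a $k$-uniform hypergraph $H$ a $k$-graph, and regard its edges as red and all other $k$-sets as blue. Its independence number is $\alpha(H)$. Let $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. The following refinement of the Ramsey number $r_k(s,n)$ is due to Erd\H os and Hajnal~\cite{EH72}.

\begin{definition}
For $2\le k<s$ and $2\le t\le\binom sk$, let $r_k(s,t;n)$ be the least $N$ such that each $k$-graph $H$ on $N$ vertices has $\alpha(H)\ge n$ or has at least $t$ edges on some $s$ vertices.
\end{definition}

Throughout, $k,s,t$ are fixed and $n$ is large. Their main conjecture describes how the growth rate depends on $t$.

\begin{conjecture}[Erd\H os--Hajnal]\label{EH}
For $s>k\ge3$ and $1\le i\le k-2$ there is a value $h=h_i^{(k)}(s)$ such that $r_k(s,h-1;n)=\twr_i(n^{\Theta(1)})$ and $r_k(s,h;n)=\twr_{i+1}(n^{\Theta(1)})$.
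\end{conjecture}

They predicted the value of $h_i^{(k)}(s)$ in two cases. The first is $i=1$. Let $g_k(s)=0$ for $s<k$. For $s\ge k$, let $g_k(s)$ be the maximum of $\prod_js_j+\sum_jg_k(s_j)$ over partitions $s=s_1+\dots+s_k$ with all $s_j<s$. For large $s$ this is about $\frac{k!}{k^k-k}\binom sk$. Mubayi and Razborov~\cite{MR} proved that $h_1^{(k)}(s)=g_k(s)+1$ for all $k\ge4$. The case $k=3$ was proved for infinitely many $s$ by Conlon, Fox and Sudakov~\cite{CFS}, and for all $s$ by Ascoli, He and Yu~\cite{AHY}.

The second case is $s=k+1$, where the prediction is $r_k(k+1,t;n)=\twr_{t-1}(n^{\Theta(1)})$. It was confirmed for $t\le k-2$ by Mubayi and Suk~\cite{MS} (see~\cite{BHLW,MP} for sharp bounds), and for $t=k-1$ by Mubayi, Suk and Zhu~\cite{MSZ}. The tower height for $t=k+1$ was determined by Du, Hu, Liu and Wang~\cite{DHLW}. The case $t=k$ is open.

For general $s$ and $i\ge2$, Erd\H os and Hajnal made no prediction. Our first result places every transition within a constant factor on the logarithmic scale.

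\begin{theorem}\label{all}
Let $2\le d<k$ and $s\ge k^2$.
\begin{enumerate}
\item[a)] If $t\le e^{-d}\binom sk$, then $r_k(s,t;n)\le\twr_{k-d}(n^{O(1)})$.
\item[b)] If $t>600\,d^{3/2}2^{-d}\binom sk$, then $r_k(s,t;n)\ge\twr_{k-d+1}(n^{\Omega(1)})$.
\end{enumerate}
\end{theorem}

Part a) is a routine consequence of the method of Erd\H os and Rado~\cite{ER}, and we prove it in the Appendix. The new part is b). Its bound on the density does not depend on $k$, so any fixed positive density already gives tower height $k-O(1)$. Whenever $h_{k-d}^{(k)}(s)$ exists and $s\ge k^2$, we obtain
$$(\ln2-o(1))\,d\ \le\ \ln\frac{\binom sk}{h_{k-d}^{(k)}(s)}\ \le\ d\qquad(d\to\infty).$$

We can locate the end of the exponential range much more precisely, and for every $s$.

\begin{theorem}\label{second}
Let $s>k\ge4$. If $t\ge41\,g_k(s)$, then $r_k(s,t;n)\ge2^{n^{\Omega(\log n)}}$. In particular, if $h_2^{(k)}(s)$ exists, then $g_k(s)<h_2^{(k)}(s)\le41\,g_k(s)$.
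\end{theorem}

The bound in Theorem~\ref{second} is not doubly exponential, and our last result suggests that this is no accident. The simplest open instance of the second transition is $r_4(5,4;n)$, which is the base of the case $t=k$ above. It is conjectured to be $2^{2^{n^{\Theta(1)}}}$. The best lower bound is $2^{n^{\Omega(\log\log n)}}$, due to Fan, Hu, Lin and Lu~\cite{FHLL}.

\begin{definition}
Regard $\{0,1\}^m$ as the set of leaves of a complete binary tree. The {\em branching nodes} of a set of leaves are the least common ancestors of its pairs. A red/blue coloring of the $4$-subsets of $\{0,1\}^m$ is a {\em tree coloring} if the color of a $4$-set depends only on its three branching nodes.
\end{definition}

In the stepping-up method of Erd\H os and Hajnal (see~\cite{EHR}), the color depends only on the heights and the relative position of these nodes. So such colorings, including the one in~\cite{DHLW}, are tree colorings.

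\begin{theorem}\label{tree}
Let $m(n)$ be the largest $m$ for which some tree coloring of $\{0,1\}^m$ has no blue $K_n^{(4)}$ and at most three red edges on any five vertices. Then $m(n)=n^{\Theta(\log\log n)}$.
\end{theorem}

Thus the bound of~\cite{FHLL} is the best that stepping up can give, and Conjecture~\ref{EH} fails when restricted to tree colorings.

We do not settle Conjecture~\ref{EH} itself. Theorems~\ref{all} and~\ref{second} give approximate locations only, and we have not been able to extend the upper bound in Theorem~\ref{tree} to arbitrary colorings.

\section{Reduction to a density parameter}\label{sec:red}

Theorem~\ref{all}b) needs $k-d-1$ stepping-up steps, so we cannot afford to lose even a constant factor in the density at each step. We therefore work with a parameter that stepping up does not increase. In this section and the next, vertex sets are linearly ordered.

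\begin{definition}
Let $H$ be a $k$-graph with $k\ge3$, and let $w$ be a nonnegative weighting of its vertices. For $u<v$, let $w(u,v)$ be the total weight of the vertices strictly between $u$ and $v$, and put
$$E_H(u,v;w)=\sum_{\substack{e\in H\\ \min e=u,\ \max e=v}}\ \prod_{x\in e\setminus\{u,v\}}w(x).$$
Let $\lambda(H)$ be the least $\lambda\ge0$ such that $E_H(u,v;w)\le\lambda\,w(u,v)^{k-2}/(k-2)!$ for all $u,v,w$.
\end{definition}

Clearly $\lambda(H\cup H')\le\lambda(H)+\lambda(H')$.

\begin{theorem}\label{main}
Let $2\le d<k$. There is $c>0$ such that, for all large $n$, some $k$-graph $H$ on at least $\twr_{k-d+1}(n^c)$ vertices has $\alpha(H)<n$ and $\lambda(H)\le300\,d^{3/2}2^{-d}$.
\end{theorem}

{\bf Proof of Theorem~\ref{all}b).} Take $H$ from Theorem~\ref{main}, and let $w$ be the indicator of an $s$-set $S$. Exactly $s-1-y$ pairs $u<v$ in $S$ have $w(u,v)=y$. So the number of edges in $S$ is at most
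$$\frac{\lambda(H)}{(k-2)!}\sum_{y=0}^{s-2}(s-1-y)y^{k-2}\le\frac{\lambda(H)}{(k-2)!}\int_0^s(s-y)y^{k-2}\,dy=\lambda(H)\frac{s^k}{k!}.$$
Since $s\ge k^2$, we have $s^k/k!\le2\binom sk$. Hence $S$ spans fewer than $t$ edges. \qed

\section{Proofs of Theorems~\ref{main} and~\ref{second}}\label{sec:lower}

We start from a random construction in the spirit of~\cite{MR,MS}.

\begin{lemma}\label{base}
For $j\ge3$ there is $c>0$ such that the following holds for large $\ell$ and $m=\lfloor2^{c\ell^2}\rfloor$. The triples $x<y<z$ of $[m]$ can be given labels $\phi(x,y,z)\in[j-2]$ so that the $j$-graph
$$B_j=\big\{\{x<y_1<\dots<y_{j-2}<z\}:\ \phi(x,y_i,z)=i\text{ for all }i\big\}$$
has $\alpha(B_j)<\ell$. Moreover, $\lambda(B_j)\le2^{3-j}$.
\end{lemma}

\proof Choose the labels independently and uniformly. Given an $\ell$-set, divide it into thirds, and cut the middle third into $\Omega(\ell)$ disjoint blocks of size $j-2$. A vertex of the first third, a block and a vertex of the last third form an edge with probability $(j-2)^{-(j-2)}$. These $\Omega(\ell^3)$ events depend on disjoint sets of labels. So the $\ell$-set is independent with probability $2^{-\Omega(\ell^3)}$, which is less than $m^{-\ell}$ if $c$ is small.

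For fixed $x$ and $z$, the candidates for $y_1,\dots,y_{j-2}$ form disjoint sets. The AMGM inequality now gives $\lambda(B_j)\le(j-2)!/(j-2)^{j-2}\le2^{3-j}$. \qed

\medskip
For distinct $u,v\in\{0,1\}^m$, let $\delta(u,v)$ be the largest $i$ with $u_i\ne v_i$, and write $u<v$ if $u_i=0$ for this $i$. We use two standard facts.
\begin{itemize}
\item If $u<x<v$, then $\delta(u,v)=\max\{\delta(u,x),\delta(x,v)\}$.
\item If $\delta(x,v)>\delta(y,v)$, then $x<y$ if and only if $x<v$.
\end{itemize}

\begin{definition}
A {\em comb} with {\em tip} $v$ and {\em teeth} $x_1,\dots,x_k$ is a set $\{v,x_1,\dots,x_k\}\subset\{0,1\}^m$ with $\delta(x_1,v)>\dots>\delta(x_k,v)$. These $k$ numbers are its {\em levels}. The comb is {\em straight} if all its teeth lie on the same side of $v$, and {\em alternating} if consecutive teeth always lie on opposite sides of $v$.

For a $k$-graph $H$ on $[m]$, let $\widehat H$ be the $(k+1)$-graph of straight combs whose levels form an edge of $H$. Let $A_{k+1}$ be the $(k+1)$-graph of all alternating combs with $k$ teeth.
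\end{definition}

The hypergraph $\widehat H$ is the monotone part of the usual stepping-up construction. Adding edges of a zigzag shape to keep the independence number small is also a familiar device~\cite{EHR,MS}. What we need is a shape for which $\lambda$ is exponentially small.

\begin{lemma}\label{ind}
Let $H$ be a $k$-graph on $[m]$ with $k\ge3$ and $\alpha(H)=a\ge1$. Then $\alpha(\widehat H)\le4^a$ and $\alpha(\widehat H\cup A_{k+1})\le(a+1)^k$.
\end{lemma}

\proof Let $W$ be independent in $\widehat H$. For $v\in W$, put $D(v)=\{\delta(x,v):x\in W\setminus\{v\}\}$. Let $\sigma(v)$ be the binary word that lists the bits $v_i$, $i\in D(v)$, in decreasing order of $i$. If $\delta(u,v)=i$, then $D(u)$ and $D(v)$ both contain $i$ and agree above $i$. So none of these words is a prefix of another.

Choosing one vertex of $W$ for each $i\in D(v)$ gives a comb with tip $v$. In it, the tooth of level $i$ precedes $v$ exactly when $v_i=1$. Hence the $i\in D(v)$ with $v_i=1$ form an independent set of $H$, and so do those with $v_i=0$. Thus $\sigma(v)$ has at most $a$ zeros and at most $a$ ones, which gives $|W|\le2^{2a}$.

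If $W$ is also independent in $A_{k+1}$, then $\sigma(v)$ has at most $k-1$ maximal constant runs. The number of such words is at most $2(a+1)^{k-1}\le(a+1)^k$. \qed

\begin{lemma}\label{lift}
For every $k$-graph $H$ on $[m]$ with $k\ge3$, we have $\lambda(\widehat H)\le\lambda(H)$.
\end{lemma}

\proof Fix $u<v$ and $w$. Among the vertices between $u$ and $v$, let $R$ consist of those with $\delta(x,v)<\delta(u,v)$, and let $L$ consist of those with $\delta(x,u)<\delta(u,v)$. These two sets are disjoint.

An edge of $\widehat H$ with first vertex $u$ and last vertex $v$ has tip $u$ or tip $v$. Suppose the tip is $v$. Then the teeth satisfy $u=x_1<x_2<\dots<x_k$, and $x_2,\dots,x_k\in R$. Fix $y=x_k$ and put $R_y=\{x\in R:x<y\}$. For $i\in[m]$, let $w'(i)$ be the total weight of the $x\in R_y$ with $\delta(x,v)=i$.

The levels of the comb form an edge of $H$ with first vertex $\delta(y,v)$ and last vertex $\delta(u,v)$. So the choices of $x_2,\dots,x_{k-1}$ have total weight at most
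$$E_H\big(\delta(y,v),\delta(u,v);w'\big)\le\lambda(H)\frac{w(R_y)^{k-2}}{(k-2)!}.$$
Also
$$\sum_{y\in R}w(y)\,w(R_y)^{k-2}\le\int_0^{w(R)}\xi^{k-2}\,d\xi=\frac{w(R)^{k-1}}{k-1}.$$
Hence the edges with tip $v$ contribute at most $\lambda(H)w(R)^{k-1}/(k-1)!$. The same argument bounds those with tip $u$, with $L$ in place of $R$. Finally, $w(L)^{k-1}+w(R)^{k-1}\le w(u,v)^{k-1}$. \qed

\begin{lemma}\label{alt}
For $q\ge1$ we have $\lambda(A_{q+3})\le11\,q^{3/2}2^{-q}$.
\end{lemma}

\proof Fix $u<u'$ and $w$, and put $W=w(u,u')$, which we may assume is positive. The first two teeth of an alternating comb are its two extreme vertices. So an edge with extremes $u,u'$ consists of $u$, $u'$, a tip $v$ between them, and $q$ further teeth between them that alternate about $v$.

Fix $v$, and let $a_p$ be the total weight of the sequences of $p$ alternating teeth about $v$ that lie between $u$ and $u'$. Let $w_i$ be the total weight of the vertices $x$ in this range with $\delta(x,v)=i$. All of them lie on the same side of $v$, and the side is determined by $v_i$.

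Let $F_0,F_1$ be the two off-diagonal $2\times2$ matrix units. A nonempty product of them is a matrix unit if the factors alternate, and is zero otherwise. Hence, for $z>0$,
$$2+\sum_{p\ge1}a_pz^p=\mathbf1^T\prod_{i=1}^m\big(I+zw_iF_{v_i}\big)\,\mathbf1 .$$
For $x\ge0$, the operator norm of $I+xF_0$ and of $I+xF_1$ is $x/2+\sqrt{1+x^2/4}\le e^{x/2}$. Therefore $a_q\le2e^{zW/2}z^{-q}$. Taking $z=2q/W$ and using $q!\le e\sqrt q\,(q/e)^q$ gives
$$a_q\le2e\sqrt q\,2^{-q}\,\frac{W^q}{q!}.$$
Multiplying by $w(v)$ and summing over $v$, we get $\lambda(A_{q+3})\le2e(q+1)\sqrt q\,2^{-q}\le11\,q^{3/2}2^{-q}$. \qed

\medskip
{\bf Proof of Theorem~\ref{main}.} Let $H_{d+1}=B_{d+1}$, and put $H_{j+1}=\widehat{H_j}\cup A_{j+1}$ for $d+1\le j<k$. At each step we first identify the ordered vertex set of $H_j$ with an initial segment of the integers.

Each step exponentiates the number of vertices. By Lemma~\ref{ind}, it increases the independence number only polynomially. So $H_k$ has $\twr_{k-d+1}(\Omega(\ell^2))$ vertices and $\alpha(H_k)\le\ell^{O(1)}$, and we may take $\ell$ to be a small power of $n$. By Lemmas~\ref{base}, \ref{lift} and~\ref{alt},
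$$\lambda(H_k)\le2^{2-d}+11\sum_{q\ge d-1}q^{3/2}2^{-q}\le2^{2-d}+22\,d^{3/2}2^{-d}\sum_{i\ge0}(1+i)^22^{-i}.$$
The last sum equals $12$, so $\lambda(H_k)\le300\,d^{3/2}2^{-d}$. \qed

\medskip
For the second transition we leave out the alternating combs and count more carefully.

\medskip
{\bf Proof of Theorem~\ref{second}.} Let $H=\widehat{B_{k-1}}$. It has $2^{2^{\Omega(\ell^2)}}$ vertices, and $\alpha(H)<4^\ell$ by Lemma~\ref{ind}. With $\ell=\lfloor\log_4n\rfloor$, the number of vertices is $2^{n^{\Omega(\log n)}}$. It remains to show that every $s$-set $S$ spans fewer than $41\,g_k(s)$ edges.

Let $p(y,j)$ be the largest product of $j$ nonnegative integers with sum at most $y$. Consider the edges $v_1<\dots<v_k$ in $S$ with tip $v_k$, and fix $v_1,v_{k-1},v_k$. The vertices $v_2,\dots,v_{k-2}$ must take $k-3$ different prescribed values under the map
$$x\mapsto\phi\big(\delta(v_{k-1},v_k),\,\delta(x,v_k),\,\delta(v_1,v_k)\big).$$
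So if $S$ has $s-3-a$ vertices between $v_1$ and $v_{k-1}$, there are at most $p(s-3-a,k-3)$ such edges. For given $a$, there are $\binom{a+2}2$ choices of $v_1,v_{k-1},v_k$. Edges with tip $v_1$ are treated symmetrically. Thus $S$ spans at most
\begin{equation}\label{count}
2\sum_{a=0}^{s-3}\binom{a+2}2\,p(s-3-a,k-3)
\end{equation}
edges.

Put $x=\lfloor s/k\rfloor$, $z=1+1/x$ and $\mu=xz^{-x}$. On the nonnegative integers, the function $b\mapsto bz^{-b}$ has maximum $\mu$, attained at both $x$ and $x+1$. Hence $p(y,j)\le z^y\mu^j$ for all $y$ and $j$. An equitable partition of $s$ shows that $g_k(s)\ge z^s\mu^k$. Since $\sum_{a\ge0}\binom{a+2}2z^{-a}=(x+1)^3$, the quantity \eqref{count} is at most
$$2z^{s-3}\mu^{k-3}(x+1)^3=2z^{3x}\cdot z^s\mu^k\le2e^3g_k(s)<41\,g_k(s).$$
This proves the first assertion. The second follows from it, because $r_k(s,g_k(s);n)$ is polynomial~\cite{EH72}. \qed

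\section{Proof of Theorem~\ref{tree}}\label{sec:tree}

In this section ``node'' means an internal node of the tree. Call a set $B$ of nodes {\em closed} if it contains the least common ancestor of any two of its members. Every closed set $B$, including the empty set, is the set of branching nodes of some $|B|+1$ leaves.

A closed triple has one of two forms. It is a {\em chain} $xyz$ if $y$ is below $x$ and $z$ is below $y$. It is a {\em fork} $\{x,y,v\}$ if $y$ and $v$ lie on opposite sides of $x$, that is, in the subtrees of its two children. A tree coloring assigns a color to each closed triple. Call $B$ {\em blue} if it is closed and all its closed triples are blue. A blue set $B$ yields a blue clique on $|B|+1$ leaves.

\medskip
{\bf The lower bound.} This is the bound of~\cite{FHLL}, and we include a short derivation. Fox and He~\cite{FH} proved that there is a $3$-graph $H$ on $m=2^{\Omega(\ell\log\ell)}$ vertices with $\alpha(H)<\ell$ and at most two edges on any four vertices. Then $\widehat H$ is a tree coloring, and $\alpha(\widehat H)<4^\ell$ by Lemma~\ref{ind}.

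Consider five leaves. If their branching nodes are totally ordered, then their red $4$-subsets correspond to edges of $H$ on four levels. Only the top three levels occur twice, so at most three $4$-subsets are red. Otherwise at most two of the $4$-subsets are straight combs. Taking $\ell=\lfloor\log_4n\rfloor$ gives $m(n)\ge n^{\Omega(\log\log n)}$.

\medskip
{\bf The upper bound.} Fix a tree coloring of $\{0,1\}^m$ with at most three red edges on any five leaves. We find a blue clique of size $m^{\Omega(1/\log\log m)}$.

For a node $x$, let $G_x$ be the graph whose edges are the pairs $yz$ such that $xyz$ is a red chain. Say that $y$ is {\em active for $x$} if $xyz$ is a red chain for some $z$ below $y$.

\begin{lemma}\label{force}
\begin{enumerate}
\item[a)] The graph $G_x$ is triangle-free.
\item[b)] If $y$ is active for $x$, then every fork $\{x,y,v\}$ is blue.
\end{enumerate}
\end{lemma}

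\proof A triangle in $G_x$ is a chain $yzv$ below $x$. Take five leaves with branching nodes $x,y,z,v$. Among their $4$-subsets, two have branching nodes $xyz$, one has $xyv$, and one has $xzv$. These four would all be red, which proves a).

For b), let $xyz$ be a red chain, and again take five leaves with branching nodes $x,y,z,v$. Deleting either leaf below $v$ gives the chain $xyz$. Deleting either leaf below $z$ gives the fork $\{x,y,v\}$. So the fork is blue. \qed

\medskip
We measure a set $S$ of nodes by its {\em rank}, a Strahler-type parameter. Every set has rank at least $0$. We say that $\rk S\ge r+1$ if, for some $x\in S$, the parts of $S$ on the two sides of $x$ both have rank at least $r$. The set of all nodes has rank $m$. We need the well-known inequality
\begin{equation}\label{sub}
\rk(S\cup S')\le\rk S+\rk S'.
\end{equation}
To prove it, we show by induction on $a+b$ that $\rk(S\cup S')>a+b$ implies $\rk S>a$ or $\rk S'>b$. Let $x$ witness the hypothesis, and assume by symmetry that $x\in S$. If $a=0$ we are done. Otherwise, apply the induction hypothesis with $(a-1,b)$ on both sides of $x$. Either $S'$ has rank greater than $b$ on some side, or $S$ has rank at least $a$ on both sides. In each case the conclusion follows.

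For sets of nodes $S$ and $X$, let $f(S,X)$ be the maximum of $|B|+1$ over blue sets $B\subset S$ that span no edge of $G_y$ for any $y\in X$. Note that $f(S,X)\ge1$, and that $f$ is increasing in $S$.

The best way to grow a blue set depends on how many nodes are active, and this may change as we descend the tree. So we grow one blue set for each scale of this proportion, and bound the product of their sizes. A similar use of a product appears in the work of Erd\H os and Hajnal~\cite{EH89} on induced subgraphs. Put
$$L=\max\{4,\lceil\log_2(m+1)\rceil\},\qquad I=\lceil\log_2L\rceil,\qquad q_i=L^{2^{i+1}}\quad(0\le i\le I).$$
Thus $q_0=L^2$, $q_i=q_{i-1}^2$ and $q_I\ge m+1$.

\begin{lemma}\label{product}
For all sets of nodes $S,X_0,\dots,X_I$, the quantities
$$P=f(S,X_0)^I\prod_{i=1}^If(S,X_i)\qquad\text{and}\qquad\Psi=(\rk S+1)\prod_{i=0}^Iq_i^{-2|X_i|}$$
satisfy $P\ge\Psi^{1/12}$.
\end{lemma}

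\proof We use induction on $|S|$. There is nothing to prove if $\Psi\le1$, so assume $\Psi>1$. Then $w:=\rk S+1\ge2$, and $|X_i|\le L$ for all $i$.

Choose $x\in S$ such that the parts $S^1,S^2$ of $S$ on the two sides of $x$ both have rank at least $w-2$. Let $A^j$ be the set of nodes of $S^j$ that are active for $x$, and assume that $\rk A^1\ge\rk A^2$. Put
$$\beta=\frac{\rk A^1+1}{w}\in\Big[\frac1{m+1},\,1\Big],$$
and let $i$ be the least index with $\beta\ge1/q_i$. For $y\in X_i$, let $N_y$ be the set of neighbors of $x$ in $G_y$ that lie in $S^1\cup S^2$. Whenever we apply the induction hypothesis below, the sets $X_j$ with $j\ne i$ are left unchanged.

\medskip
{\bf Case 1. Some $y\in X_i$ has $\rk N_y+1\ge w/q_i^2$.} By Lemma~\ref{force}a), the set $N_y$ spans no edge of $G_y$. Hence $f(S,X_i)\ge f(N_y,X_i\setminus\{y\})$. So replacing $S$ by $N_y$ and $X_i$ by $X_i\setminus\{y\}$ does not increase $P$. It also does not decrease $\Psi$, and we are done by induction.

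\medskip
From now on, assume that Case 1 does not hold, and put $Z=\bigcup_{y\in X_i}N_y$. By \eqref{sub},
$$\rk Z\le Lw/q_i^2\le\beta w/4 .$$
Let $S_1=A^1\setminus Z$, so that $\rk S_1+1\ge3\beta w/4$. Let $X_i^+=X_i\cup\{x\}$. Define $S_2$ and $X_i'$ by
$$(S_2,X_i')=\begin{cases}(S^2\setminus Z,\ X_i^+)&\text{if }i=0,\\(S^2\setminus(A^2\cup Z),\ X_i)&\text{if }i\ge1.\end{cases}$$
We claim that
\begin{equation}\label{join}
f(S,X_i)\ge f(S_1,X_i^+)+f(S_2,X_i').
\end{equation}
Let $B_1,B_2$ attain the two maxima on the right, and let $B=\{x\}\cup B_1\cup B_2$. This set is closed. It spans no edge of $G_y$ for $y\in X_i$, because $B_1\cup B_2$ avoids $Z$ and the edges of $G_y$ join comparable nodes.

A closed triple of $B$ that misses $x$ lies in $B_1$ or in $B_2$, so it is blue. A fork that contains $x$ also contains a node of $B_1\subset A^1$, so it is blue by Lemma~\ref{force}b). Finally, consider a chain $xyz$. If $y,z\in B_1$, or if $y,z\in B_2$ and $i=0$, then $yz$ is not an edge of $G_x$. If $y,z\in B_2$ and $i\ge1$, then $y$ is not active for $x$. In each case the chain is blue. Since $|B|+1=(|B_1|+1)+(|B_2|+1)$, this proves \eqref{join}.

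Let $P_1,\Psi_1$ be the values of $P,\Psi$ for $(S_1,X_i^+)$, and let $P_2,\Psi_2$ be their values for $(S_2,X_i')$. By induction, $P_j\ge\Psi_j^{1/12}$ for $j=1,2$.

\medskip
{\bf Case 2. $i=0$.} We have $\rk S_1+1\ge3w/(4q_0)$ and $\rk S_2+1\ge w-1-w/4\ge w/4$. Both are at least $w/q_0^2$, so $\Psi_1,\Psi_2\ge q_0^{-4}\Psi$. By \eqref{join}, $f(S,X_0)$ is at least twice the smaller of the two terms on the right. Using the corresponding $S_j$ in all the other factors of $P$, we obtain
$$P\ge2^I\min\{P_1,P_2\}\ge L\,q_0^{-1/3}\,\Psi^{1/12}\ge\Psi^{1/12}.$$

{\bf Case 3. $i\ge1$.} Now $\beta<1/q_{i-1}$, so $\beta<1/16$ and $q_i<\beta^{-2}$. Hence $\Psi_1\ge\frac34\beta q_i^{-2}\Psi\ge\beta^6\Psi$. By \eqref{sub},
$$\rk S_2+1\ge(w-1)-(\beta w-1)-\beta w/4\ge(1-2\beta)w,$$
so $\Psi_2\ge(1-2\beta)\Psi$. Every factor of $P$ other than $f(S,X_i)$ is at least the corresponding factor of both $P_1$ and $P_2$. Therefore \eqref{join} gives
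$$P\ge P_1+P_2\ge\big(\sqrt\beta+1-2\beta\big)\Psi^{1/12}\ge\Psi^{1/12}.$$
This completes the induction. \qed

\medskip
Apply Lemma~\ref{product} with $S$ the set of all nodes and with every $X_i$ empty. We get $f(S,\emptyset)^{2I}\ge(m+1)^{1/12}$, so there is a blue clique on at least $(m+1)^{1/(24I)}$ vertices. If there is no blue $K_n^{(4)}$, then $\log m/\log\log m=O(\log n)$, and hence $m\le n^{O(\log\log n)}$. This proves Theorem~\ref{tree}. \qed

\section{Appendix}

{\bf Proof of Theorem~\ref{all}a).} We use two classical results.
\begin{itemize}
\item Erd\H os and Rado~\cite{ER}: for $j\ge3$, suppose that the $j$-subsets of an ordered set of size $2^{y^{j-1}}$ are $2$-colored. Then there is a $y$-subset on which the color of a $j$-set depends only on its first $j-1$ elements.
\item Erd\H os~\cite{E64}: for all $j,s$ there is $C$ with the following property. If $0<\epsilon\le1/2$, then every $j$-partite $j$-graph with equal parts of size at least $\epsilon^{-C}$ and density at least $\epsilon$ contains a complete $j$-partite subgraph with parts of size $s$.
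\end{itemize}

Put $r=k-d$ and $j=d+1$. Let $H$ be a $k$-graph on $\twr_r(n^{C'})$ ordered vertices with $\alpha(H)<n$, where $C'$ is large. Applying the first result $r-1$ times gives a set $Y$ and a $j$-graph $G$ on $Y$ with the following property: a $k$-subset of $Y$ is an edge of $H$ exactly when its first $j$ elements form an edge of $G$. We can make $|Y|$ as large a power of $n$ as we like by increasing $C'$.

Since $\alpha(G)<n$, the density of $G$ is at least $2\epsilon:=1/\binom nj$. Discarding a few vertices if necessary, cut $Y$ into $j^2\binom nj$ equal intervals. The $j$-sets that meet some interval twice form a proportion at most $\epsilon$ of all $j$-sets. So some $j$ intervals span a $j$-partite subgraph of density at least $\epsilon$. By the second result, there are $s$-sets $V_1<\dots<V_j$ all of whose transversals are edges of $G$. Then every $k$-set with one vertex in each of $V_1,\dots,V_d$ and $r$ vertices in $V_j$ is an edge of $H$.

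Now assign $s$ points independently to these classes, using $V_i$ with probability $1/k$ for each $i\le d$, and $V_j$ with probability $r/k$. Embed the points injectively into their classes. The expected number of edges they span is at least
$$\binom sk\frac{k!}{r!}\,\frac{r^r}{k^k}\ge e^{-d}\binom sk,$$
because $y!\,e^y/y^y$ increases with $y$. So some $s$ vertices span at least $t$ edges. \qed

\end{document}
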